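\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem, ytableau}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}[lem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\blam{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\bnu{{\boldsymbol\nu}}
\newcommand\bsig{{\boldsymbol\sigma}}
\newcommand\bi{{\boldsymbol i}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cY{\mathcal{Y}}
\newcommand\Z{\mathbb{Z}}
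\newcommand\Q{\mathbb{Q}}
\newcommand\up{\mathrm{top}}
\newcommand\dn{\mathrm{bot}}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\Shape{Shape}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\val{val}

\begin{document}

\title{Carter--Payne Homomorphisms in Affine Type C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Carter--Payne theorem for cyclotomic quiver Hecke algebras of affine type C, at every level and over every field. Homomorphisms between Specht modules arise from translating a partition-shaped set of nodes, under a divisibility condition of the classical kind, and from reflecting a skew shape of any size. We also show that Hom and Ext spaces between Specht modules in type C are at least as large as their counterparts in type A.
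\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The subject of this paper is the existence of homomorphisms between Specht modules for cyclotomic quiver Hecke algebras of affine type C. The model for any such result is the following theorem about symmetric groups.

\begin{thm}[Carter--Payne \cite{CP}]\label{T:CP}
Let $k$ have characteristic $p>0$. Let the partition $\mu$ of $n$ arise from $\lambda$ by moving $\gamma$ nodes from row $j$ up to row $i$. If $\gamma<p^s$ and $p^s$ divides $\lambda_i-\lambda_j+j-i+\gamma$ for some $s$, then $\Hom_{k\mathfrak S_n}(S^\lambda,S^\mu)\neq0$.
\end{thm}

In type A this theorem has been extended a long way. Lyle and Mathas \cite{LM}, developing a method of Ellers and Murray \cite{ElM}, proved a graded version for cyclotomic quiver Hecke algebras in which a short row is moved. Forsberg Conde \cite{FC} replaced the row by a shape of any partition that omits a residue. He also recovered the long rows of Theorem~\ref{T:CP} by reduction from roots of unity of $p$-power order. For level two and the linear quiver, Witty \cite{Witty} moved skew shapes between the two components.

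Much less is known in type C. Specht modules were introduced there by Ariki, Park and Speyer \cite{APS}, and Evseev and Mathas \cite{EvM} constructed them as the cell modules of a graded cellular basis. Level one algebras of type $C_\infty$ are Morita equivalent to level two algebras of type $A_\infty$, by work of Bowman, Muth, Speyer and Sutton \cite{BMSS}. In \emph{affine} type C, the study of homomorphisms was begun by Forsberg Conde and Hudak \cite{FCH}. Their results concern level one, with a target labelled by a hook with a short arm or leg. To our knowledge, no analogue of Theorem~\ref{T:CP} has been available. One obstacle is that no Hecke algebra is known to be isomorphic to these algebras, so there is no evident root of unity to specialize.

We give such an analogue. A few definitions are needed to state it, and the rest can be found in Section~\ref{S:Background}. Fix $e\geq2$ and a multicharge $\kappa\in\Z^\ell$. The node $(r,c,m)$ has \emph{content} $\kappa_m+c-r$. Its residue in type $C_e^{(1)}$ is the class of its content modulo $2e$, taken up to sign. Let $R^C_n(k)$ be the corresponding cyclotomic quiver Hecke algebra over a field $k$ of characteristic $p\geq0$. We call an integer $E$ a \emph{period} if $E=2e$, or if $p>0$ and $E=2ep^s$ for some $s\geq 0$.

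Let $\blam\neq\bmu$ be $\ell$-multipartitions of $n$, and put $\xi=[\blam]\setminus[\bmu]$ and $\xi'=[\bmu]\setminus[\blam]$. Assume that $\xi$ lies in a single component $m$ and that $\xi'$ lies in a single component $m'$. We say that $\xi'$ \emph{precedes} $\xi$ if $m'<m$, or if $m'=m$ and all contents in $\xi'$ exceed all contents in $\xi$. We call $\xi'$ a \emph{translate}, respectively a \emph{reflection}, of $\xi$ if it is the image of $\xi$ under a map
\[
(r,c,m)\mapsto(r+r_0,\,c+c_0,\,m'),\qquad\text{respectively}\qquad(r,c,m)\mapsto(c+c_0,\,r+r_0,\,m').
\]
For a translate the difference of the contents of corresponding nodes is constant, and for a reflection their sum is constant. In both cases we denote the constant by $\delta$.

\begin{thm}\label{T:Main}
Suppose that $\xi'$ precedes $\xi$ and that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\xi'$ is a reflection of $\xi$, and $2e$ divides $\delta$.
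\item $\xi'$ is a translate of $\xi$ in a different component, and $2e$ divides $\delta$.
\item $\xi'$ is a translate of $\xi$, the set $\xi$ has the shape of a partition, and $\delta$ is divisible by a period which exceeds the number of diagonals meeting $\xi$.
\end{enumerate}
Then there is a non-zero homogeneous homomorphism of $R^C_n(k)$-modules $S^\blam\to S^\bmu$.
\end{thm}

In (a) and (b), the set $\xi$ can be any skew shape, of any size, and it need not be connected. Case (a) is particular to type C: it can join multipartitions which lie in different blocks in type A. Taking $\xi$ to be a row in (c) gives the counterpart of Theorem~\ref{T:CP}.

\begin{cor}\label{C:Rows}
Let $\ell=1$, and let $\mu$ arise from $\lambda$ by moving $\gamma$ nodes from row $j$ up to row $i$. If $\lambda_i-\lambda_j+j-i+\gamma$ is divisible by a period greater than $\gamma$, then $\Hom_{R_n^C(k)}(S^\lambda,S^\mu)\neq0$.
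\end{cor}

Case (c) follows from type A through a comparison which holds for all pairs of multipartitions. Write $R_n^{A,E}(k)$ for the cyclotomic quiver Hecke algebra of type $A^{(1)}_{E-1}$ with the same multicharge.

\begin{thm}\label{T:Transfer}
Let $E$ be a period. For all $\ell$-multipartitions $\blam,\bmu$ of $n$ and all $i\geq0$,
\[
\dim\Ext^i_{R^C_n(k)}(S^\blam,S^\bmu)\;\geq\;\dim\Ext^i_{R^{A,E}_n(k)}(S^\blam,S^\bmu)\;\geq\;\dim\Ext^i_{R^{A,E}_n(\Q)}(S^\blam,S^\bmu).
\]
\end{thm}

Forsberg Conde and Hudak noticed that their homomorphisms to hooks with a short leg all have counterparts in type $A^{(1)}_{2e-1}$. Theorem~\ref{T:Transfer} says that the opposite implication always holds.

In Section~\ref{S:Background} we fix notation and recall the cellular bases.

In Section~\ref{S:Lattices} we realize Specht modules as reductions of lattices in seminormal representations. This adapts the deformations of Hu and Mathas \cite{HM16} and the content systems of \cite{EvM} to local rings of higher dimension.

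In Section~\ref{S:Change} we place the algebras of types A and C in a common family and prove Theorem~\ref{T:Transfer}.

In Section~\ref{S:Moving} we construct the homomorphisms in cases (a) and (b), and complete the proof of Theorem~\ref{T:Main}.

\section{Background}\label{S:Background}

\subsection{Partitions and tableaux}\label{SS:Tableaux}

The diagram of a multipartition $\blam=(\lambda^1,\dots,\lambda^\ell)$ is $[\blam]=\{(r,c,m)\mid 1\leq c\leq\lambda^m_r\}$. Rows are ordered first by component and then from top to bottom. We write $\bmu\trianglerighteq\blam$ if, for each row, $\bmu$ has at least as many nodes as $\blam$ in that row and the earlier ones together.

A \emph{diagonal} is a pair $d=(m,c)$ with $1\leq m\leq\ell$ and $c\in\Z$. It consists of the nodes of content $c$ in component $m$. The diagonals \emph{adjacent} to $d$ are $d\pm1=(m,c\pm1)$.

Let $\Std(\blam)$ be the set of standard $\blam$-tableaux. For $\ft\in\Std(\blam)$, let $\ft_{\downarrow r}$ be its restriction to $1,\dots,r$, and let $d_r(\ft)$ be the diagonal containing $r$. We write $\fs\trianglerighteq\ft$ if $\Shape(\fs_{\downarrow r})\trianglerighteq\Shape(\ft_{\downarrow r})$ for all $r$. The tableau $\ft^\blam$ has its entries in order along the successive rows, and it dominates every element of $\Std(\blam)$. The symmetric group, with Coxeter generators $s_r$, acts on entries from the left. We define $w_\ft$ by $\ft=w_\ft\ft^\blam$.

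We use the following standard facts; for (T3), see \cite[Chapter 3]{Mathas}.
\begin{enumerate}[label=(T\arabic*)]
\item A standard tableau is determined by its sequence of diagonals, and any three consecutive entries lie on distinct diagonals.
\item The tableau $s_r\ft$ is standard if and only if $d_r(\ft)$ and $d_{r+1}(\ft)$ are not adjacent.
\item If a reduced word for $w_\ft$ is applied to $\ft^\blam$ one letter at a time, every intermediate tableau is standard. A standard tableau produced by a proper subword strictly dominates $\ft$.
\end{enumerate}

\subsection{Cyclotomic quiver Hecke algebras}

Let $I$ be a set. Let $Q_{ij}(U,V)$, for $i,j\in I$, be polynomials with $Q_{ii}=0$ and $Q_{ji}(U,V)=Q_{ij}(V,U)$. The quiver Hecke algebra of \cite{KL,Rouquier} is generated by orthogonal idempotents $e(\bi)$, $\bi\in I^n$, with sum $1$, and by $y_1,\dots,y_n,\psi_1,\dots,\psi_{n-1}$. The $y_r$ commute with one another and with the $e(\bi)$. The element $\psi_r$ commutes with $\psi_s$ for $|r-s|>1$ and with $y_s$ for $s\neq r,r+1$. The other relations are
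\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad \psi_r^2e(\bi)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=\delta_{i_ri_{r+1}}e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)=\delta_{i_ri_{r+2}}\frac{Q_{i_ri_{r+1}}(y_r,y_{r+1})-Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})}{y_r-y_{r+2}}\,e(\bi).
\end{gather*}
We need two choices of $I$ and $Q$. In both, $Q_{ij}=1$ for the pairs of distinct elements which are not listed.

In \emph{type $A^{(1)}_{E-1}$}, with $E\geq3$, we take $I=\Z/E\Z$ and $Q_{i,i+1}=U-V$. The residue of a diagonal is $\res(m,c)=c+E\Z$.

In \emph{type $C^{(1)}_e$} we take $I=\{0,\dots,e\}$ and
\[
Q_{01}=U-V^2,\qquad Q_{i,i+1}=U-V\quad(1\leq i\leq e-2),\qquad Q_{e-1,e}=U^2-V.
\]
Here $\res(m,c)$ is the unique $i\in I$ with $c\equiv\pm i\pmod{2e}$. The sign conventions of the papers we cite are obtained by rescaling the generators.

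The cyclotomic quotient is defined by the further relations $y_1^{N(i_1)}e(\bi)=0$, where $N(i)$ is the number of $m$ with $\res(m,\kappa_m)=i$. These quotients are the algebras $R^{A,E}_n(k)$ and $R_n^C(k)$. All modules are left modules.

\subsection{Specht modules}

Let $R$ be one of these two algebras. Fix a reduced word for each $w_\ft$. Let $\psi_\ft$ be the corresponding product of the $\psi_r$, and let $\psi_\ft^*$ be the reversed product. Let $\bi^\blam$ be the residue sequence of $\ft^\blam$. Let $B_r$ be the set of addable nodes of $\Shape(\ft^\blam_{\downarrow r})$ which have the same residue as $r$ and lie in a later row than $r$. Put
\[
y_\blam=\prod_{r=1}^ny_r^{|B_r|},\qquad\psi_{\fs\ft}=\psi_\fs\,y_\blam e(\bi^\blam)\,\psi_\ft^*\qquad(\fs,\ft\in\Std(\blam)).
\]

\begin{thm}[Evseev--Mathas \cite{EvM}]\label{T:Cellular}
Over any field, the elements $\psi_{\fs\ft}$ form a graded cellular basis of $R$ with respect to the dominance order.
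\end{thm}

In type A this basis is due to Hu and Mathas \cite{HM10}. The \emph{Specht module} $S^\blam$ is the cell module, that is, the span of the $\psi_{\fs\ft^\blam}$ modulo the basis elements of more dominant shapes. In type A and characteristic zero it is the row Specht module used in \cite{LM,FC}; see \cite{HM10,KMR}.

Specht modules are graded, so a non-zero Hom space between them contains a non-zero homogeneous map. We may therefore ignore the grading. The algebras and modules are defined over the prime field, so the dimensions in Theorem~\ref{T:Transfer} depend only on the characteristic.

\section{Specht Lattices}\label{S:Lattices}

In this section $\cO$ is a Noetherian local domain with maximal ideal $\fm$ and fraction field $K$.

\subsection{Seminormal orders}

\begin{defn}
A \emph{datum} over $\cO$ consists of a set $I$, polynomials $Q_{ij}\in\cO[U,V]$ as above, and two functions $\res$ and $u$ on the set of diagonals, with values in $I$ and $\cO$ respectively. We require that:
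\begin{enumerate}[label=(D\arabic*)]
\item the map $d\mapsto(\res d,u(d))$ is injective, and adjacent diagonals have different residues;
\item if $\res d=i\neq j=\res d'$, then $Q_{ij}(u(d),u(d'))=0$ if and only if $d$ and $d'$ are adjacent.
\end{enumerate}
The datum is \emph{centred}, of type A or C, if $I$ and $\res$ are those of that type, $u$ takes values in $\fm$, and the $Q_{ij}$ reduce modulo $\fm$ to the polynomials of that type.
\end{defn}

Fix a datum. For distinct non-adjacent diagonals $d,d'$, of residues $i,j$, put
\[
q(d,d')=\begin{cases}Q_{ij}(u(d),u(d'))&\text{if }i\neq j,\\-(u(d)-u(d'))^{-2}&\text{if }i=j.\end{cases}
\]
Choose $\beta(d,d')\in K^\times$ with $\beta(d,d')\beta(d',d)=q(d,d')$. Let $V^\blam$ be the $K$-vector space with basis $\{f_\ft\mid\ft\in\Std(\blam)\}$. Let $e(\bi)$ act as the projection onto the tableaux of residue sequence $\bi$. Writing $d=d_r(\ft)$ and $d'=d_{r+1}(\ft)$, set
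\begin{equation}\label{E:Seminormal}
y_rf_\ft=u(d_r(\ft))f_\ft,\qquad\psi_rf_\ft=\frac{\delta_{\res d,\res d'}}{u(d')-u(d)}f_\ft+\beta(d,d')f_{s_r\ft}.
\end{equation}
The first term of $\psi_rf_\ft$ is absent if the residues differ, and the second is absent if $s_r\ft$ is not standard.

Let $\cA_n\subseteq\bigoplus_{\blam}\End_K(V^\blam)$ be the $\cO$-algebra generated by these operators, where $\blam$ runs over the multipartitions of $n$. The \emph{Specht lattice} is
\[
L^\blam=\cA_nf_{\ft^\blam}\subset V^\blam.
\]

The choice of $\beta$ does not matter. Let $\beta'$ be another choice, and order the diagonals totally. Divide $f_\ft$ by the product of $(\beta'/\beta)(d_s(\ft),d_r(\ft))$ over all $r<s$ such that $d_s(\ft)<d_r(\ft)$ and these diagonals are not adjacent. In the new basis, \eqref{E:Seminormal} holds with $\beta'$.

\begin{lem}\label{L:Relations}
These operators satisfy the quiver Hecke relations for the polynomials $Q_{ij}$, and
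\[
\prod_{m\,:\,\res(m,\kappa_m)=i_1}\bigl(y_1-u(m,\kappa_m)\bigr)\,e(\bi)=0.
\]
The algebra $\cA_n$ is a finitely generated $\cO$-module, and $K\cA_n=\bigoplus_\blam\End_K(V^\blam)$.
\end{lem}

\begin{proof}
Every relation except the braid relation is immediate from \eqref{E:Seminormal}, (T2) and (D2).

For the braid relation, fix $\ft$ and $r$. By (T1), the entries $r,r+1,r+2$ lie on three distinct diagonals. Consider the polynomial representation of the quiver Hecke algebra on three strings \cite{KL,Rouquier}. In it, a crossing of equal residues acts as a divided difference. A crossing of distinct residues acts as the interchange of two variables, multiplied by $Q_{ij}$ for one order of the residues and by $1$ for the other.

Evaluate polynomials at the six points given by the orderings of our three diagonals. By (D1), this gives a six-dimensional quotient module. The action on it is \eqref{E:Seminormal} for a particular choice of $\beta$, except that each adjacent pair of diagonals can be exchanged in one direction. By (D2), it cannot be exchanged in the other direction. Hence the orderings in which all adjacent pairs stand in the same order as in $\ft$ span a subquotient. These orderings correspond to the standard tableaux obtained from $\ft$ by permuting $r,r+1,r+2$. So the braid relation holds on $f_\ft$.

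By the relations, $\cA_n$ is spanned by the products of a $\psi_w$, a monomial in the $y_r$ and an $e(\bi)$. Each $y_r$ is integral over $\cO$, so $\cA_n$ is finitely generated. By (T1) and (D1), the $e(\bi)$ and $y_r$ separate all standard tableaux. With (T3), this shows that the $V^\blam$ are absolutely irreducible and pairwise non-isomorphic, which gives the last assertion.
\end{proof}

Put $v_\ft=\psi_\ft f_{\ft^\blam}$. By (T3),
\begin{equation}\label{E:Triangular}
v_\ft\in\beta_\ft f_\ft+\sum_{\fs\vartriangleright\ft}Kf_\fs.
\end{equation}
Here $\beta_\ft\neq0$ is a product of values of $\beta$, one for each inversion of $w_\ft$. It does not depend on the reduced word.

\begin{prop}\label{P:Fibre}
Suppose that the datum is centred, and let $R$ be the cyclotomic quiver Hecke algebra of its type over $\cO/\fm$. Then $\cA_n$ is free over $\cO$ and $\cA_n/\fm\cA_n\cong R$. For any choice of reduced words, the $v_\ft$ form an $\cO$-basis of $L^\blam$. Moreover, $L^\blam/\fm L^\blam\cong S^\blam$.
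\end{prop}

\begin{proof}
By Lemma~\ref{L:Relations}, $R$ surjects onto $\cA_n/\fm\cA_n$. By Theorem~\ref{T:Cellular}, $\dim R$ is equal to the rank $\sum_\blam|\Std(\blam)|^2$ of $\cA_n$. So the surjection is an isomorphism, and by Nakayama's lemma any lifts of the $\psi_{\fs\ft}$ form a basis of $\cA_n$. We use the lifts $\tilde\psi_{\fs\ft}=\psi_\fs\tilde y_\blam\psi_\ft^*$, where
\[
\tilde y_\blam=e(\bi^\blam)\prod_{r=1}^n\prod_{N\in B_r}\bigl(y_r-u(N)\bigr)
\]
and $u(N)$ is the value of $u$ on the diagonal of $N$.

Suppose that $\tilde y_\blam f_\ft\neq0$, for a standard tableau $\ft$ of any shape. We claim that no entry lies in a later row in $\ft$ than in $\ft^\blam$. Let $r$ be the least entry which does, and let it lie in row $a$ of component $m$ in $\ft^\blam$. No entry of $\ft_{\downarrow(r-1)}$ lies in a row later than this one. So $r$ occupies $(a+1,1,m)$ or some $(1,1,m')$ with $m'>m$ in $\ft$. As $\ft$ has residue sequence $\bi^\blam$, this node belongs to $B_r$. Then $\tilde y_\blam f_\ft=0$, a contradiction.

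It follows that $\tilde y_\blam$ kills $V^\bmu$ unless $\bmu\trianglerighteq\blam$. On $V^\blam$ it is a multiple of the projection onto $f_{\ft^\blam}$, and the multiple is non-zero by (D1).

Let $\Omega$ be a set of multipartitions which is closed upwards under dominance. The $\tilde\psi_{\fs\ft}$ with shape in $\Omega$ span a direct summand of $\cA_n$. This summand lies in the ideal of elements killing every $V^\bmu$ with $\bmu\notin\Omega$. The two have the same rank, so they are equal. In particular we have ideals $\cA_n^{\trianglerighteq\blam}$ and $\cA_n^{\vartriangleright\blam}$, and their quotient embeds in $\End_K(V^\blam)$.

The left submodule of this quotient generated by $\tilde y_\blam$ is isomorphic to $L^\blam$. It contains the $\tilde\psi_{\fs\ft^\blam}$, and these span a direct summand of the same rank. Hence they form a basis of it. This proves that the $v_\ft$ form a basis and that $L^\blam$ reduces to $S^\blam$. By \eqref{E:Triangular}, changing the reduced words changes the $v_\ft$ by a unitriangular matrix. Its entries lie in $\cO$, since the new vectors lie in $L^\blam$.
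\end{proof}

\subsection{Specialization and restriction}

For the rest of the section the datum is centred. Localizing $\cA_n$ and $L^\blam$ at a prime $\fp$ gives the order and the lattice of the same datum over $\cO_\fp$. Over $\cO_\fp$, however, the datum need not be centred. We write $M(\fp)=M_\fp/\fp M_\fp$ for an $\cO$-module $M$.

\begin{lem}\label{L:Semicontinuity}
For each prime $\fp$ of $\cO$ and each $i\geq0$,
\[
\dim\Ext^i_R(S^\blam,S^\bmu)\geq\dim\Ext^i_{\cA_n(\fp)}\bigl(L^\blam(\fp),L^\bmu(\fp)\bigr).
\]
\end{lem}

\begin{proof}
Resolve $L^\blam$ by finitely generated free $\cA_n$-modules. The resolution splits over $\cO$, so it stays exact after any change of base. Applying $\Hom_{\cA_n}(-,L^\bmu)$ gives a complex of finitely generated free $\cO$-modules. Its fibres at $\fm$ and $\fp$ compute the two sides. The rank of each differential at $\fm$ is at most its rank at $\fp$.
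\end{proof}

Next we need a lattice version of the Specht filtration of a restricted Specht module. Let $\bnu$ be a multipartition of $n+\gamma$. The \emph{tail} of $\ft\in\Std(\bnu)$ is the list of the nodes occupied by $n+1,\dots,n+\gamma$. For the tails $T'$ of $\ft'$ and $T$ of $\ft$, write $T'\succeq T$ if $\Shape(\ft'_{\downarrow r})\trianglerighteq\Shape(\ft_{\downarrow r})$ for all $r\geq n$.

Let $V_T\subseteq V^\bnu$ be the span of the $f_\ft$ with tail $T$. Let $\pr_T$ be the coordinate projection onto $V_T$, and put $V_{\succeq T}=\bigoplus_{T'\succeq T}V_{T'}$. The algebra $\cA_n$ acts on $V^\bnu$ through the first $n$ strings, and this action commutes with each $\pr_T$.

\begin{lem}\label{L:Tail}
If $T$ fills $[\bnu]\setminus[\bsig]$, then $\pr_T(L^\bnu\cap V_{\succeq T})\cong L^\bsig$ as $\cA_n$-modules. The same holds after localization.
\end{lem}

\begin{proof}
By \eqref{E:Triangular}, the $v_\ft$ with tail $\succeq T$ form a basis of $L^\bnu\cap V_{\succeq T}$. Those whose tail is not $T$ are killed by $\pr_T$. Let $\ft_0$ have tail $T$ and restrict to $\ft^\bsig$. If $\ft$ has tail $T$ and restricts to $\fs$, then $w_\ft=w_\fs w_{\ft_0}$, and counting inversions shows that the lengths add. So we may take $v_\ft=\psi_\fs v_{\ft_0}$. No tableau with tail $T$ strictly dominates $\ft_0$, so $\pr_Tv_{\ft_0}$ is a non-zero multiple of $f_{\ft_0}$. The image of $\pr_T$ is therefore a multiple of the span of the $\psi_\fs f_{\ft_0}$, and this span is $L^\bsig$.
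\end{proof}

\section{Change of Rings}\label{S:Change}

From now on $\cO$ is the localization of $\Z[x,a,z_1,\dots,z_\ell]$ at $\fm=(p,x,a,z_1,\dots,z_\ell)$. Its residue field is the prime field of $k$. We put $b=a-x$.

\subsection{Two families}

For $E\geq3$, define the datum $\mathbf A(E,x)$ by taking the residues of type $A^{(1)}_{E-1}$ and
\[
u(m,c)=z_m+\lfloor c/E\rfloor x,\qquad Q_{i,i+1}=U-V\quad(0\leq i\leq E-2),\qquad Q_{E-1,0}=U-V+x.
\]
It satisfies (D1) and (D2) because $K$ has characteristic zero, and it is centred.

The datum $\mathbf C$ has the residues of type $C_e^{(1)}$ and
\[
Q_{01}=U-V(V-a),\qquad Q_{i,i+1}=U-V\quad(1\leq i\leq e-2),\qquad Q_{e-1,e}=U(U-b)-V.
\]
If $c\equiv j\pmod{2e}$ with $0\leq j<2e$, we set $u(m,c)=\phi_j\bigl(z_m+\lfloor c/2e\rfloor x\bigr)$, where
\begin{equation}\label{E:Phi}
\phi_j(X)=\begin{cases}X(X-a)&\text{if }j=0,\\X&\text{if }0<j<e,\\X(X-b)&\text{if }j=e,\\b-X&\text{if }e<j<2e.\end{cases}
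\end{equation}

For diagonals $d=(m,c)$ and $d'=(m',c')$, consider the linear forms
\[
z_m-z_{m'}+\frac{c-c'}{2e}\,x\qquad\text{and}\qquad z_m+z_{m'}-a+\frac{c+c'}{2e}\,x.
\]
Let $\Delta(d,d')$ be the product of those in which the coefficient of $x$ is an integer. This product is empty exactly when $\res d\neq\res d'$, and it is zero exactly when $d=d'$.

\begin{lem}\label{L:Factor}
$\mathbf C$ is a centred datum of type $C^{(1)}_e$. If $\res d=\res d'$, then $u(d)-u(d')=\pm\Delta(d,d')$. For distinct non-adjacent diagonals,
\begin{equation}\label{E:q}
q(d,d')=\pm\frac{\Delta(d,d'+1)\,\Delta(d,d'-1)}{\Delta(d,d')^2}.
\end{equation}
\end{lem}

\begin{proof}
The formula for $u(d)-u(d')$ follows from \eqref{E:Phi} and the identity
\begin{equation}\label{E:Quadratic}
X(X-a)-Y(Y-a)=(X-Y)(X+Y-a),
\end{equation}
together with its analogue for $b$. This gives (D1).

Next, let $j=\res d'$ and $i\neq j$. We claim that $Q_{ij}(U,u(d'))=\pm\prod(U-u(d''))$, where $d''$ runs over the diagonals of residue $i$ adjacent to $d'$. If $j=0$ and $u(d')=X(X-a)$, then $u$ takes the values $X$ and $a-X$ on the two adjacent diagonals. If $j=e$ and $u(d')=X(X-b)$, it takes the values $X$ and $b-X$. The claim follows from \eqref{E:Quadratic} in these cases. In the other cases there is at most one factor, and it is read off from \eqref{E:Phi}. The claim gives (D2) and \eqref{E:q}. Centredness is clear.
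\end{proof}

\subsection{Refining a datum}

At a prime other than $\fm$, a residue may split into several. The next lemma recognizes the resulting order. Its proof is the intertwiner calculation of Brundan and Kleshchev \cite{BK} and Rouquier \cite{Rouquier}; the passage to a covering quiver is Webster's unfurling \cite{Webster}. We call a polynomial \emph{invertible} if its constant term is a unit.

\begin{lem}\label{L:Refine}
Let $(I,Q,\res,u)$ and $(I',Q',\res',u')$ be data over a Noetherian local domain, and suppose that the second is centred. Assume there are a map $\pi\colon I'\to I$ and polynomials $\phi_i$, for $i\in I'$, such that $\res d=\pi(\res'd)$ and $u(d)=\phi_{\res'd}(u'(d))$. Assume also that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each $(\phi_i(X)-\phi_i(Y))/(X-Y)$ is invertible;
\item if $i\neq j$ and $\pi(i)=\pi(j)$, then $\phi_i(X)-\phi_j(Y)$ is invertible and $Q'_{ij}=1$;
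\item if $\pi(i)\neq\pi(j)$, then $Q_{\pi(i)\pi(j)}(\phi_i(X),\phi_j(Y))=g_{ij}(X,Y)\,Q'_{ij}(X,Y)$ with $g_{ij}$ invertible.
\end{enumerate}
Then, for a suitable choice of $\beta'$, the two data have the same order and the same Specht lattices.
\end{lem}

\begin{proof}
Let $\cY$ be the algebra generated by the $e(\bi)$ and $y_r$, and define $\cY'$ similarly. Clearly $\cY\subseteq\cY'$. Reduce $\cY'$ modulo the maximal ideal of the base ring. There the $y'_r$ are nilpotent. By (ii), the $e'(\bi)$ are then polynomials in the $e(\bi)$ and $y_r$. By (i), so are the $y_r'$. Nakayama's lemma gives $\cY=\cY'$.

An invertible polynomial in the $y'_r$ is a diagonal operator whose eigenvalues are units. Its inverse is thus a polynomial in the operator itself, and lies in $\cY$.

Order $I'$ totally. We define $\beta'(d,d')$ according to $i=\res'd$ and $j=\res'd'$, and we compute $\psi'_re'(\bi)$ for $(i_r,i_{r+1})=(i,j)$.

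If $i=j$, let $g$ be the polynomial in (i), and put $\beta'=g(u'(d),u'(d'))\,\beta$. Then $\psi'_re'(\bi)=\psi_r\,g(y'_r,y'_{r+1})e'(\bi)$.

If $i\neq j$ and $\pi(i)=\pi(j)$, put $\beta'=(u(d)-u(d'))\,\beta$. Then $\psi'_re'(\bi)=(\psi_r(y_r-y_{r+1})+1)e'(\bi)$.

If $\pi(i)\neq\pi(j)$, put $\beta'=\beta/g_{ij}(u'(d),u'(d'))$ for $i<j$, and $\beta'=\beta$ for $i>j$. Then $\psi'_re'(\bi)$ is $\psi_r\,g_{ij}(y'_r,y'_{r+1})^{-1}e'(\bi)$ or $\psi_re'(\bi)$, respectively.

In every case $\beta'(d,d')\beta'(d',d)=q'(d,d')$. Also, $\psi'_re'(\bi)$ is obtained from $\psi_re'(\bi)$ by multiplying by a unit of $\cY e'(\bi)$ and adding an element of $\cY$. So the orders agree, and hence so do the lattices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Transfer}]
We apply Lemma~\ref{L:Semicontinuity} at three primes.

First take the datum $\mathbf C$ and the prime $\fp=(p,x,z_1,\dots,z_\ell)$. In $\cO_\fp$ both $a$ and $b$ are units, and $\mathbf A(2e,x)$ is centred. We check the hypotheses of Lemma~\ref{L:Refine}, with $\pi$ the folding map $\Z/2e\Z\to\{0,\dots,e\}$ and with the polynomials \eqref{E:Phi}.

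The quotients in (i) are $X+Y-a$, $1$, $X+Y-b$ and $-1$. In (ii) we have $j=-i$, which is not adjacent to $i$, and the difference is $\pm(X+Y-b)$. For (iii), only pairs with $\pi(i)$ and $\pi(j)$ adjacent need attention. Up to sign and interchanging $i$ with $j$, the left-hand side is
\[
\begin{array}{ll}
(X-Y)(X+Y-a)&\text{for }(i,j)=(0,1),\\
(X-Y+x)(X+Y-b)&\text{for }(i,j)=(2e-1,0),\\
(X-Y)(X+Y-b)&\text{for }(i,j)=(e\pm1,e),\\
X-Y&\text{for the other pairs with }j=i+1,\\
X+Y-b&\text{for the remaining pairs.}
\end{array}
\]
So (iii) holds. By Proposition~\ref{P:Fibre}, $\cA_n(\fp)$ is $R_n^{A,2e}$ over a field of characteristic $p$, and each $L^\blam(\fp)$ is its Specht module. This proves the first inequality for $E=2e$.

Next let $p>0$ and $E\geq3$. Take the datum $\mathbf A(E,x)$ and the prime $\fp=(p,z_1,\dots,z_\ell)$. Now $x$ is a unit, and $\mathbf A(Ep,px)$ is centred over $\cO_\fp$. Let $\pi$ be reduction modulo $E$. For $0\leq i<Ep$, put $\phi_i(X)=X+\lfloor i/E\rfloor x$.

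Condition (i) is clear. Each polynomial to be considered in (ii), or in (iii) with $\pi(j)=\pi(i)+1$, has the form $X-Y+tx$ with $t\in\Z$. The integer $t$ is divisible by $p$ exactly when $j\equiv i+1\pmod{Ep}$. In that case the polynomial is $Q'_{ij}$, and otherwise $Q'_{ij}=1$. So Lemma~\ref{L:Refine} applies, and we obtain
\begin{equation}\label{E:pStep}
\dim\Ext^i_{R_n^{A,E}(k)}(S^\blam,S^\bmu)\geq\dim\Ext^i_{R_n^{A,Ep}(k)}(S^\blam,S^\bmu).
\end{equation}
Iterating \eqref{E:pStep} gives the first inequality for every period.

Finally, $\mathbf A(E,x)$ is still centred at the prime $(x,a,z_1,\dots,z_\ell)$, whose residue field is $\Q$. This gives the second inequality.
\end{proof}

\begin{rem}
In \cite[Section 4]{FC}, homomorphisms are reduced from a root of unity of $p$-power order by passing through Hecke algebras. It is suggested there that, in characteristic $p$, one should be able to remove a single factor of $p$ from the length of the quiver. Inequality \eqref{E:pStep} confirms this whenever the shorter quiver has at least three vertices.
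\end{rem}

\section{Moving Shapes}\label{S:Moving}

\subsection{Reflections and moves between components}

\begin{thm}\label{T:Reflect}
In cases \textup{(a)} and \textup{(b)} of Theorem~\ref{T:Main}, we have $\Hom_{R_n^C(k)}(S^\blam,S^\bmu)\neq0$.
\end{thm}

\begin{eg}\label{Eg:Reflect}
Let $e=3$, $\kappa=(0)$, $\lambda=(5,5,5)$ and $\mu=(6,6,3)$. The diagrams below show the residues, with $\xi$ and $\xi'$ in bold.
\[
\ytableausetup{boxsize=1.2em,centertableaux}
\begin{ytableau}0&1&2&3&2\\1&0&1&2&3\\2&1&0&\mathbf{1}&\mathbf{2}\end{ytableau}
\qquad\longrightarrow\qquad
\begin{ytableau}0&1&2&3&2&\mathbf{1}\\1&0&1&2&3&\mathbf{2}\\2&1&0\end{ytableau}
\]
The contents of $\xi$ are $1,2$, and those of $\xi'$ are $5,4$. So $\xi'$ is a reflection of $\xi$ with $\delta=6$, and there is a non-zero homomorphism $S^\lambda\to S^\mu$ over every field. In type $A_5^{(1)}$ these two partitions lie in different blocks. Thus the first inequality of Theorem~\ref{T:Transfer} can be strict.
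\end{eg}

The proof follows the plan of \cite{ElM,LM}: we restrict the Specht module of $[\blam]\cup[\bmu]$, and map the top of its Specht filtration to the bottom by a polynomial in the $y_r$. As in \cite{FC}, the polynomial is a product whose degree is governed by the Durfee rank of $\xi$, which was defined for skew shapes in \cite{NT}. To see that the map is non-zero, we compute one eigenvalue.

We fix the following notation until the end of the proof. Let $[\bnu]=[\blam]\cup[\bmu]$ and $\gamma=|\xi|$. Then $\xi=[\bnu]\setminus[\bmu]$ and $\xi'=[\bnu]\setminus[\blam]$. Each of the two shapes is closed in $[\bnu]$ under moving down and to the right. Consequently, no node of $\xi'$ lies in a later row than a node of $\xi$. Indeed, in a common component, such a node of $\xi'$ would have larger content and a later row. It would then lie below and to the right of a node of $\xi$, and so belong to $\xi$.

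For a diagonal $d=(m,c)$ in the component of $\xi$, define $d^\dagger$ and the linear form $D$ by
\[
\begin{array}{lll}
d^\dagger=(m',\delta-c),&D=z_m+z_{m'}-a+(\delta/2e)\,x&\text{in case (a)},\\[2pt]
d^\dagger=(m',c-\delta),&D=z_m-z_{m'}+(\delta/2e)\,x&\text{in case (b)}.
\end{array}
\]
In case (b) we take $\delta$ to be the content in $\xi$ minus the content in $\xi'$. Thus $\dagger$ sends the diagonals of $\xi$ to those of $\xi'$. No diagonal of $\xi$ is equal or adjacent to a diagonal of $\xi'$. If $m=m'$, this is because they lie strictly on opposite sides of the diagonal of content $\delta/2$.

We use the datum $\mathbf C$ and the prime $\fp=(D)$. The ring $\cO_\fp$ is a discrete valuation ring, with valuation $\val$. Comparing linear forms shows that, for a diagonal $d$ of $\xi$ and any $d'\neq d$,
\begin{equation}\label{E:Val}
\val\Delta(d,d')=\begin{cases}1&\text{if }d'=d^\dagger,\\0&\text{otherwise.}\end{cases}
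\end{equation}
We abbreviate $\cA=(\cA_{n+\gamma})_\fp$ and $L=L^\bnu_\fp$.

By \eqref{E:Val} and Lemma~\ref{L:Factor}, among the diagonals of residue $\res d$, only $d$ and $d^\dagger$ have a value of $u$ congruent to $u(d)$ modulo $\fp$. The Chinese remainder theorem in $\cO_\fp[y_r]$ therefore gives an idempotent $\varepsilon_r(d)\in\cA$ which projects onto the $f_\ft$ with $d_r(\ft)\in\{d,d^\dagger\}$.

Fix a standard filling $\fa$ of $\xi$ by $1,\dots,\gamma$, and let $d_t$ be the diagonal of $t$ in $\fa$. Translations and reflections preserve standardness, so $\fa$ gives a standard filling $\fa'$ of $\xi'$. Put
\[
\varepsilon=\prod_{t=1}^\gamma\varepsilon_{n+t}(d_t).
\]
We call a tail $T$ \emph{admissible} if $\varepsilon V_T\neq0$. The tail $T_\up$ given by $\fa'$ and the tail $T_\dn$ given by $\fa$ are admissible. We write $\pr_\up$ and $\pr_\dn$ for the corresponding projections.

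\begin{lem}\label{L:Ends}
Every admissible tail lies in $\xi\cup\xi'$ and satisfies $T_\dn\succeq T\succeq T_\up$. As modules over $(\cA_n)_\fp$,
\[
\pr_\up(\varepsilon L)\cong L^\blam_\fp\qquad\text{and}\qquad L\cap V_{T_\dn}\cong L^\bmu_\fp.
\]
\end{lem}

\begin{proof}
Let $T$ be admissible and $0\leq t\leq\gamma$. Let $\zeta$ be the set of nodes of $T$ with entries greater than $n+t$, and define $\zeta_\up\subseteq\xi'$ and $\zeta_\dn\subseteq\xi$ in the same way. The three sets have equally many nodes on each pair $\{d,d^\dagger\}$, and their nodes are the last ones on their diagonals in $[\bnu]$. Hence $\zeta\subseteq\zeta_\up\cup\zeta_\dn$.

It follows that $[\bnu]\setminus\zeta$ is obtained from $[\bnu]\setminus\zeta_\up$ by replacing nodes of $\xi$ with nodes of $\xi'$. Likewise $[\bnu]\setminus\zeta_\dn$ is obtained from $[\bnu]\setminus\zeta$. Such a replacement moves up in the dominance order, so $T_\dn\succeq T\succeq T_\up$.

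In particular $\varepsilon L\subseteq V_{\succeq T_\up}$. As $\pr_\up\varepsilon=\pr_\up$, we get $\pr_\up(\varepsilon L)=\pr_\up(L\cap V_{\succeq T_\up})$. Also, $\pr_\dn$ agrees with $\varepsilon$ on $V_{\succeq T_\dn}$, so $\pr_\dn(L\cap V_{\succeq T_\dn})=L\cap V_{T_\dn}$. Now apply Lemma~\ref{L:Tail}.
\end{proof}

Let $n_d$ be the number of nodes of $\xi$ on the diagonal $d$. We call $d$ a \emph{rise} if $n_d=n_{d-1}+1$, and we let $\rho$ be the number of rises. Since $|n_d-n_{d-1}|\leq1$ and $n_d$ has finite support,
\begin{equation}\label{E:Rank}
\sum_d(n_d-n_{d-1})^2=2\rho.
\end{equation}
By \eqref{E:Val}, $u(d^\dagger)-u(d)$ is a unit multiple of $D$ for each diagonal $d$ of $\xi$. So $\cA$ contains the elements
\[
Y_d=\sum_{t\,:\,d_t=d}\frac{D}{u(d^\dagger)-u(d)}\bigl(y_{n+t}-u(d)\bigr),
\]
where $Y_d=0$ if $n_d=0$. Define
\[
F=\varepsilon\prod_{d\text{ a rise}}(Y_d-Y_{d-1}),\qquad G=\varepsilon\prod_{d\text{ a rise}}(Y_d-Y_{d-1}-D).
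\]
Both elements commute with the action of $\cA_n$, and $F-G\in D\cA$.

\begin{lem}\label{L:Projectors}
On $V^\bnu$ we have $F=D^\rho\pr_\up$ and $G=(-D)^\rho\pr_\dn$.
\end{lem}

\begin{proof}
Let $T$ be an admissible tail. Let $j_d$ and $j'_d$ be the numbers of its nodes on $d$ and on $d^\dagger$, so that $j_d+j'_d=n_d$. Then $Y_d$ acts on $V_T$ as $Dj'_d$.

The nodes of $T$ in $\xi$ form a removable subset of $[\bnu]$. The nodes of $T$ in $\xi'$, carried back to $\xi$, also form one, because the bijection between the shapes preserves their partial orders. Now the difference between the lengths of the diagonals $d$ and $d-1$ in a Young diagram can take only two values. These are consecutive integers which depend only on $d$. Comparing $[\bnu]$ with the complement of a removable subset, we find a sign $\eta_d$, depending only on $\bnu$ and $d$, such that
\[
j_d-j_{d-1}\in\{0,\eta_d\}\qquad\text{and}\qquad j'_d-j'_{d-1}\in\{0,\eta_d\}.
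\]
These two differences add up to $n_d-n_{d-1}$. So at a rise one of them is $1$ and the other is $0$, and elsewhere neither is positive.

Hence $F$ acts on $V_T$ as $D^\rho$ if $j'$ increases at every rise, and as zero otherwise. In the first case $j$ never increases. As it is non-negative with finite support, it vanishes, and so $T=T_\up$. Similarly, $G$ acts as $(-D)^\rho$ if $j'$ increases at no rise, which means that $T=T_\dn$, and as zero otherwise.
\end{proof}

\begin{lem}\label{L:Nonzero}
$FL\not\subseteq DL$.
\end{lem}

\begin{proof}
Fix a standard tableau $\fs$ of shape $[\blam]\cap[\bmu]$, which has $n-\gamma$ nodes. Extend $\fs$ to $\ft_\up\in\Std(\bnu)$ by filling first $\xi$ according to $\fa$, and then $\xi'$ according to $\fa'$. Define $\ft_\dn$ by filling the two shapes in the opposite order.

Let $w$ be the permutation which exchanges $n-\gamma+t$ with $n+t$ for $1\leq t\leq\gamma$. It interchanges $\ft_\up$ and $\ft_\dn$. Let $\tau\in\cA$ be the product of the $\psi_r$ along a reduced word for $w$. Put
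\[
\varepsilon'=\prod_{t=1}^\gamma\varepsilon_{n-\gamma+t}(d_t),\qquad\Theta=F\varepsilon'\tau\,G\varepsilon'\tau\in\cA.
\]
Each factor of $\Theta$ preserves the span of the $f_\ft$ with $\ft_{\downarrow(n-\gamma)}=\fs$. On this span, Lemma~\ref{L:Projectors} and (T1) show that $F\varepsilon'$ is $D^\rho$ times the projection onto $f_{\ft_\up}$. In the same way, $G\varepsilon'$ is $(-D)^\rho$ times the projection onto $f_{\ft_\dn}$.

Expand $\tau f_{\ft_\up}$ by \eqref{E:Seminormal}. Since the word is reduced, $f_{\ft_\dn}$ arises only by taking the second term at every letter. In doing so, each node of $\xi$ exchanges entries exactly once with each node of $\xi'$. Their diagonals are never adjacent, so all the intermediate tableaux are standard. The same applies to the coefficient of $f_{\ft_\up}$ in $\tau f_{\ft_\dn}$, with the arguments of $\beta$ reversed. Therefore $f_{\ft_\up}$ is an eigenvector of $\Theta$, with eigenvalue
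\[
\theta=\pm D^{2\rho}\prod_{d,\,d'}q(d,d'^{\dagger})^{n_dn_{d'}},
\]
where $d$ and $d'$ run over the diagonals of $\xi$.

By \eqref{E:q} and \eqref{E:Val}, $\val q(d,d'^\dagger)$ is $-2$ if $d'=d$, is $1$ if $d'=d\pm1$, and is $0$ otherwise. Using \eqref{E:Rank},
\[
\val\theta=2\rho+2\sum_dn_dn_{d-1}-2\sum_dn_d^2=0.
\]
If $FL\subseteq DL$, then $D^{-1}\Theta$ preserves the lattice $L$, so its eigenvalues are integral over $\cO_\fp$. But $D^{-1}\theta$ has valuation $-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Reflect}]
Consider the $\cA_n$-linear map $\varphi\colon\varepsilon L\to L/DL$ induced by $F$. It is non-zero by Lemma~\ref{L:Nonzero}.

Since $F=D^\rho\pr_\up$, the map $\varphi$ factors through $\pr_\up(\varepsilon L)$. Since $F-G\in D\cA$, it is also induced by $G$, and $GL\subseteq L\cap V_{T_\dn}$. The sublattice $L\cap V_{T_\dn}$ is saturated in $L$, so its reduction modulo $D$ embeds in $L/DL$. By Lemma~\ref{L:Ends}, $\varphi$ therefore yields a non-zero homomorphism $L^\blam(\fp)\to L^\bmu(\fp)$. Lemma~\ref{L:Semicontinuity}, with $i=0$, completes the proof.
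\end{proof}

\subsection{Translating straight shapes}

The remaining case uses the following result from type A. When $\xi$ is a row it is \cite[Theorem 3.12]{LM}, and that case is all that Corollary~\ref{C:Rows} requires.

\begin{thm}[Forsberg Conde {\cite[Theorem 1.2]{FC}}]\label{T:TypeA}
Let $E\geq3$. Suppose that $\xi$ has the shape of a partition and meets fewer than $E$ diagonals. Suppose that $\xi'$ is a translate of $\xi$ which precedes it, and that $E$ divides $\delta$. Then $\Hom_{R_n^{A,E}(\Q)}(S^\blam,S^\bmu)\neq0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T:Main} and Corollary~\ref{C:Rows}]
Cases (a) and (b) are Theorem~\ref{T:Reflect}. In case (c), let $E$ be the given period, so that $E\geq4$. Apply Theorem~\ref{T:TypeA}, and then Theorem~\ref{T:Transfer} with $i=0$.

In the corollary, $\xi$ is a row meeting $\gamma$ diagonals. Its first node has column $\lambda_j-\gamma+1$, and the first node of $\xi'$ has column $\lambda_i+1$. So $|\delta|=\lambda_i-\lambda_j+j-i+\gamma$, and case (c) applies.
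\end{proof}

\begin{eg}
Let $e=2$, $\ell=1$ and $p=3$. The partition $(15)$ is obtained from $(11,4)$ by raising four nodes, with $|\delta|=12$. The period $4$ does not exceed the number of nodes, but the period $12$ does. Hence there is a non-zero homomorphism $S^{(11,4)}\to S^{(15)}$, for every charge.
\end{eg}

\begin{rem}
Theorem~\ref{T:Transfer} carries every existence theorem for homomorphisms from type A to type C. For instance, Lyle \cite{Lyle} showed that Hom spaces between level one Specht modules in type A have unbounded dimension. The same is therefore true in type $C_e^{(1)}$, for every $e\geq2$ and over every field.
\end{rem}

\begin{rem}
Our proofs establish existence only. The degree of a homomorphism can change under the specialization in Lemma~\ref{L:Semicontinuity}, and we have not determined the degrees of the maps in Theorem~\ref{T:Main}, nor the images of the generators. The bound on the number of diagonals in case (c), and the requirement that $\xi$ be a partition shape, enter only through Theorem~\ref{T:TypeA}.
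\end{rem}

\end{document}
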